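\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Sharp bounds for designs with a given group]
{Sharp bounds for designs with $\lambda=1$ and a given automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $k\ge3$ there is a constant $C$ such that every group $G$ of odd order is the full automorphism group of a $2$-$(v,k,1)$-design for every $v\ge k(k-1)(k-2)|G|+C$ satisfying the divisibility conditions. If $k$ is a prime power this is best possible apart from the value of $C$. The same bound holds for all finite groups when $k$ is even, and up to $o(|G|)$ when $k\ge5$ is odd. For every $k$ we find the best coefficient for the groups of odd order prime to $k$.
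\end{abstract}

\maketitle

\section{Introduction}

Babai \cite[Problem~2.7 and Conjecture~2.8]{Ba} asked whether, for each $k\ge3$, every finite group $G$ is a subgroup of the automorphism group of a $2$-$(v,k,1)$-design, and conjectured that it can be made the full group. Call $v$ \emph{admissible} if $k-1\mid v-1$ and $k\mid v(v-1)$. The main theorem of Kantor \cite{Ka2} states that a group of odd order occurs as such a subgroup for all sufficiently large admissible $v$. When $|G|=p$ is prime, the designs constructed there have more than $p^p$ points.

We will determine how large $v$ has to be, while obtaining $G$ as the full group:

\begin{theorem}\label{odd}
For each $k\ge3$ there is a constant $C(k)$ with the following property. Let $G$ be a finite group, and assume that $|G|$ is odd or $k$ is even. If $v$ is admissible and
$$v\ge k(k-1)(k-2)|G|+C(k),$$
then there is a $2$-$(v,k,1)$-design $D$ with $\Aut D\cong G$.
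\end{theorem}

\begin{theorem}\label{even}
Let $k\ge5$ be odd and $\varepsilon>0$. There is a constant $C(k,\varepsilon)$ such that the same conclusion holds for every group $G$ of even order and every admissible
$v\ge\big(k(k-1)(k-2)+\varepsilon\big)|G|+C(k,\varepsilon)$. For $k=3$ this is true with coefficient $8+\varepsilon$.
\end{theorem}

\begin{theorem}\label{lower}
If $k\ge3$ is a prime power, then for infinitely many primes $p$ there is an admissible $v\ge k(k-1)(k-2)p-k(k-1)$ such that no $2$-$(v,k,1)$-design has an automorphism of order $p$.
\end{theorem}

For other $k$ the coefficient depends on the spacing of the idempotents mod $k$. Given integers $a,u$ with $(u,k)=1$, let $I(a,u)$ be the set of positive integers $i$ such that $(a+iu)^2\equiv a+iu$ (mod $k$). Put
\begin{equation}\label{ck}
c(k):=(k-1)\max_{a,u}\,\max\{i\in I(a,u)\mid i\le(k-1)\min I(a,u)\}.
\end{equation}

\begin{theorem}\label{all k}
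Replace the coefficient $k(k-1)(k-2)$ by $c(k)$. Then {\rm Theorem~\ref{lower}} holds for every $k\ge3$. Moreover, {\rm Theorem~\ref{odd}}, and {\rm Theorem~\ref{even}} for $k\ge5$, hold for all $G$ such that $d:=(|G|,k)$ is odd and prime to $k/d$.
\end{theorem}

Thus $c(k)$ is the best coefficient for the groups of odd order prime to $k$, and for all groups of odd order if $k$ is squarefree or a prime power. It is asymptotically the best coefficient for \emph{all} finite groups if $k\ge4$ is a prime power or is odd and squarefree. The cases left open are listed in Section~\ref{conjectures}. Our additive constants are not explicit.

For $k=3$, Mendelsohn \cite{Me} obtained every $G$ as a full automorphism group, and Doyen and Kantor \cite{DK} did so for all large admissible $v$. When $k$ or $k-1$ is a prime power, \cite{Ba,Ka1} give infinitely many $v$. For some groups of even order, \cite{Ka2} solves the subgroup problem for infinitely many $v$. Our theorems contain Babai's conjecture, but their point is the value of the coefficient.

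We use a group containing $G$ that preserves a subdesign and has a bounded number of orbits, all regular, on the remaining points. Without a group, the existence of designs with a subdesign is treated in \cite{DLL,AG}. Chee \cite{Ch} used hypergraph matchings to construct almost complete packings invariant under a semiregular group. We need exact decompositions, and obtain them by absorption. The method is Montgomery's distributive absorption \cite{Mo}, which was applied to arbitrary finite groups by M\"uyesser and Pokrovskiy \cite{MP}. We also borrow the use of a random reserve from \cite{Ke}, and the local correction of a fractional decomposition from \cite{GKLO}.

Section~\ref{prime} contains the lower bounds. Sections~\ref{colors}--\ref{rigid} provide the ingredients for the construction in Section~\ref{few}, and the upper bounds are deduced in Section~\ref{proofs}.

\medskip
\noindent\emph{Preliminaries}: Permutations act on the right, $[m]:=\{1,\dots,m\}$, and $r:=\lfloor k/2\rfloor$. By Wilson's Theorem \cite{Wi2}, a $2$-$(v,k,1)$-design exists for each large admissible $v$.

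From Section~\ref{colors} on, $k$ is fixed and $H$ runs through a sequence of groups whose order $n$ tends to infinity. The symbols $O$, $\Omega$, $o$ refer to this sequence, and all assertions are made for large $n$. Since such an assertion only excludes an infinite sequence of counterexamples, we may pass to subsequences in proving it. In particular, we assume that the parity of $n$ and $d:=(n,k)$ are constant, and that
$$\iota/n\to\alpha,\qquad\text{where $\iota$ is the number of involutions in $H$.}$$

\section{Prime order}\label{prime}

Let $g(k)$ be the largest value of $\min I(a,u)$. Then any $g(k)$ consecutive terms of an arithmetic progression with difference prime to $k$ include an idempotent mod $k$.

\begin{lemma}\label{c lemma}
{\rm(i)} $c(k)\le k(k-1)(k-2)$, with equality if $k$ is a prime power.

{\rm(ii)} $c(k)\ge(k-1)\big((k-2)g(k)+1\big)$, where $g(k)\ge2$, and $g(k)\ge3$ for odd $k\ge5$.
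\end{lemma}

\begin{proof}
(i) The set $I=I(a,u)$ consists of the positive members of at least two classes mod $k$, so $\min I\le k-1$. If $\min I\le k-2$ then $i\le(k-1)(k-2)$ in \eqref{ck}. If $\min I=k-1$ then $1\notin I$, so $(k-1)^2\notin I$ and $i\le k(k-2)$. For a prime power $k$, the set $I(1,1)$ consists of the classes $-1$ and $0$, and $i=k(k-2)$ occurs.

(ii) If $\min I=g(k)$, then $I$ meets the interval from $(k-2)g(k)+1$ to $(k-1)g(k)$. Finally, $2$ is never idempotent, and $3$ is idempotent only if $k\mid6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower} and the first part of Theorem~\ref{all k}]
Choose $a,u,i$ attaining the maximum in \eqref{ck}. Let $0<b\le k(k-1)$ satisfy $-b\equiv a$ (mod $k$) and $-b\equiv1$ (mod $k-1$). Dirichlet's Theorem provides infinitely many primes $p>k^3$ with $(k-1)p\equiv u$ (mod $k$). For each of them,
$$v:=i(k-1)p-b=c(k)p-b$$
is admissible. Suppose that a $2$-$(v,k,1)$-design has an automorphism of order $p$, with $f$ fixed points and $m\ge1$ further orbits. Here $f\ge1$ since $p\nmid v$. As $p>k$, every fixed block is fixed pointwise. Hence the fixed points form a (possibly trivial) subdesign, and $f$ is admissible. It follows that $f=j(k-1)p-b$ with $j\in I(a,u)$. Then $i\le(k-1)j$, so $m=(k-1)(i-j)\le(k-1)(k-2)j$ and
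$$(k-2)f\ge mp-(k-2)b>(m-1)p.$$

On the other hand, join a moved point $x$ to the $f$ fixed points. The resulting blocks contain $(k-2)f$ further moved points. None of these is in the orbit of $x$, since otherwise the block would be fixed. Thus $(k-2)f\le(m-1)p$, a contradiction.
\end{proof}

\begin{remark}
If $k$ has $t$ distinct prime factors then there are $2^t$ idempotents, so $g(k)\ge k/2^t$. Hence $c(k)=k^{3-o(1)}$ as $k\to\infty$.
\end{remark}

\section{Colors}\label{colors}

Fix $m\ge k+2$, and let $N$ be a normal subgroup of $H$ of fixed index ($N=H$ unless stated otherwise). Let $H$ act by right multiplication on $V:=H\times[m]$, with orbits $V_1,\dots,V_m$. The \emph{type} of a subset of $V$ is the set of $i$ for which it meets $V_i$.

The \emph{color} $[xy]$ of a pair of distinct points is its $H$-orbit. A color is \emph{mixed} if its pairs meet two of the $V_i$. Otherwise it is \emph{short} if the two points are interchanged by an involution, and \emph{long} if they are not. For a set $E$ of mixed colors, $E_\tau$ consists of those of type $\tau$. Clearly,
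\begin{equation}\label{bijection}
\text{if $x\in V_i$, $j\ne i$, then $z\mapsto[xz]$ maps $V_j$ bijectively to the colors of type $\{i,j\}$.}
\end{equation}
Every color occurs at most twice at a point. Therefore, if points are chosen independently and uniformly from prescribed orbits of $H$ or $N$, then
\begin{equation}\label{two pairs}
\text{two given pairs of them have two given colors with probability $O(n^{-2})$.}
\end{equation}

For $K\le H$, a \emph{$K$-stack} is a nonempty set meeting each $V_i$ in $\emptyset$ or in one $K$-orbit. Its $n/|K|$ images under $H$ partition the union of the $V_i$ that it meets. A \emph{clique} is a $1$-stack of size $k-1$ or $k$. If $B$ is a stack, or if the pairs in $B$ have distinct colors none of which is short, then each pair having a color of $B$ lies in exactly one image of $B$. A family of sets is \emph{color-disjoint} if no two of its members share a color.

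For fixed $0<\theta\le1$, a set $E$ of mixed colors is \emph{$\theta$-typical} if, for each fixed $s$, the following holds uniformly. Given an $N$-orbit $U\subseteq V_j$ and distinct points $x_1,\dots,x_s\notin V_j$, there are $(\theta^s+o(1))|U|$ points $z\in U$ with all $[x_lz]\in E$.

By \eqref{bijection} the $s$ colors $[x_lz]$ are distinct, and forbidding a set $X$ of colors excludes at most $s|X|$ points $z$. So typicality is not affected by changing $o(n)$ colors. Also, if $|X|/n$ is small enough, a bounded configuration can be built one point at a time so that its new mixed pairs have distinct colors in $E-X$, with $\Omega(n)$ choices at each step. We call this choosing \emph{greedily}.

The set of all mixed colors is $1$-typical. \emph{If each member of a $\theta$-typical set is retained independently with probability $\rho/\theta$, the result is $\rho$-typical with probability $1-o(1)$.} For, one of the above counts depends on at most $sn$ colors, each affecting it by at most $s$. By Azuma's inequality it deviates from its mean by $n^{2/3}$ with probability at most $2\exp(-n^{1/3}/2s^3)$. Now sum over all choices with $s\le\log n$.

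If $\omega\ge0$ is a weighting of the edges of a hypergraph (repeated edges are allowed), let $\omega(u)$ and $\omega(u,u')$ be the total weights of the edges containing $u$, respectively both of the distinct vertices $u$ and $u'$.

\begin{theorem}[Kahn \cite{Kah}]\label{Kahn}
Given $s$ and $\eta>0$ there is $\zeta>0$ such that, if an $s$-uniform hypergraph has a weighting with all $\omega(u)\le1$ and all $\omega(u,u')\le\zeta$, then it has a matching of size at least $1-\eta$ times the total weight.
\end{theorem}

\begin{lemma}\label{nibble}
Consider a weighted hypergraph on $O(n)$ vertices. Assume that its edges fall into boundedly many kinds, those of one kind having the same bounded size. Let $E$ be a set of vertices, fix $0\le\xi\le1$, and assume that
$$\max\omega(u,u')=o(1),\qquad \sum_{u\in E}|\omega(u)-\xi|+\sum_{u\notin E}|\omega(u)-1|=o(n).$$
Put each member of $E$ into $E_0$ independently with probability $1-\xi$. Then, with probability $1-o(1)$, some matching avoids $E_0$ and covers all but $o(n)$ other vertices, and its number of edges of each kind is within $o(n)$ of the total weight of that kind.
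\end{lemma}

\begin{proof}
After removing weight $o(n)$ we have $\omega(u)\le\xi$ on $E$ and $\omega(u)\le1$ elsewhere.

First let $E=\emptyset$. Discard the kinds of total weight less than $\sqrt n$, and fix $s$ larger than all edge sizes. For a kind having edge size $s'$ and total weight $w$, introduce $s-s'$ sets of $\lceil w\rceil$ new vertices. Extend each edge of this kind in all ways by one vertex from each of these sets, dividing its weight equally. Pairs involving new vertices have weight at most $n^{-1/2}$. Theorem~\ref{Kahn} gives a matching missing only $o(n)$ vertices, old or new, as required.

If $\xi=0$, just delete $E$. Otherwise, delete the edges meeting $E_0$, and multiply the weight of every other edge $A$ by $\xi^{-|A\cap E|}$. Given that $u\notin E_0$, the new weight at $u$ has mean $\omega(u)/\xi$ if $u\in E$, and $\omega(u)$ if not. Its variance is $O(\max\omega(u,u'))=o(1)$, since edges having only $u$ in common survive independently. Similarly, the total weight of a kind has unchanged mean and variance $O(n)$. By the inequalities of Markov and Chebyshev, with probability $1-o(1)$ the first case applies to the vertices outside $E_0$.
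\end{proof}

\section{Cliques}\label{cliques}

A color-disjoint family of cliques \emph{tiles} the set of its colors.

\begin{proposition}\label{tiling}
Fix $\theta,\delta>0$ and let $E$ be $\theta$-typical. For $T\subseteq[m]$ of size $k-1$ or $k$, let $x_T\ge0$ be integers such that $\sum_{T\supseteq\tau}x_T=|E_\tau|$ for each pair $\tau$, and $x_T\ge\delta n$ whenever $|T|=k$. Assume that either
\begin{itemize}
\item[(a)] $x_T\ge\delta n$ also when $|T|=k-1$, or
\item[(b)] $n$ is odd and $\theta=1$.
\end{itemize}
Then $E$ has a tiling with exactly $x_T$ cliques of each type $T$.
\end{proposition}

\subsection{Switches}
Let $y\ne y'$ lie in one $H$-orbit, and let $x$ and $x'$ lie in two further orbits. Take a Latin square of order $k-1$ whose symbols are orbits containing neither $y$ nor $x'$, with the orbit of $x$ in the top left corner. For every other position choose a new point in the orbit written there. View the rows as sets of points, using $x$ in the corner. Do the same for the columns, using $x'$ in the corner.

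Adjoining $y$ to each row and $y'$ to each column produces cliques of size $k$, no two sharing a pair. Interchanging $y$ and $y'$ produces a second family with the same types. The two families contain the same pairs involving new points. The remaining pairs are $xy,x'y'$ in the first family and $xy',x'y$ in the second. Denote this configuration by $\Sigma(y,y';x,x')$.

Now let $e=[ay]$ and $e'=[ay']$ be distinct mixed colors of the same type.

In case (a), use $\Sigma(y,y';a,x')$ with the point $x'$ left out, so that the first column yields a clique of size $k-1$. The two families differ only in the pairs $ay$ and $ay'$.

In case (b), write $y'=y^{h^2}$. This determines $h\ne1$, since $n$ is odd. Choose $u$ in a third orbit and combine the following three configurations:
$$\begin{array}{lll}
&\text{first family}&\text{second family}\\
\Sigma(y,y^h;a,u^h)& ay,\ \ u^hy^h& ay^h,\ \ u^hy\\
\Sigma(u^h,u;y,a)& yu^h,\ \ au& yu,\ \ au^h\\
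\Sigma(a,a^h;u^h,y^{h^2})\quad& u^ha,\ \ y^{h^2}a^h\quad& u^ha^h,\ \ y^{h^2}a.
\end{array}$$
Each of the two lists contains the five colors $[ay^h]$, $[uy]$, $[u^hy]$, $[ua]$, $[u^ha]$. The sixth color is $e$ in the first list and $e'$ in the second. All cliques now have size $k$. We call $[ay^h]$ the \emph{middle color}. It depends only on $e$ and $e'$ and differs from both, and for fixed $e$ it determines $e'$.

In either case we have a \emph{switch} for $e,e'$ if the pairs in the first family have distinct colors, none equal to $e'$. The two families then tile $S\cup\{e\}$ and $S\cup\{e'\}$ for a set $S$ not containing $e$ or $e'$, and they have the same number of cliques of each type. We call $S$ the set of colors of the switch.

For each type of color, fix the orbits and Latin squares to be used. A switch is then specified by a constant number $\nu$ of parameters, each having $n$ possible values. These are the new points, together with $a,y,y'$ in (a) or $a,y,h,u$ in (b).

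\begin{lemma}\label{switch}
{\rm(i)} If $X$ is a set of colors with $|X|/n$ small enough, then any $e\ne e'$ of the same type have $\Omega(n^{\nu-2})$ switches whose colors, other than the middle one, lie in $E-X$.

{\rm(ii)} A clique $Q$ occurs in $O(n^{\nu-|Q|})$ switches altogether.
\end{lemma}

\begin{proof}
(i) Choose $a$ arbitrarily; this determines $y$, $y'$ and $h$. Choose the remaining points greedily. (In (b), the point $u$ has to be joined to $y$, $y^{h^{-1}}$, $a$ and $a^{h^{-1}}$.)

(ii) In (b), first fix $h$. In either case, each of the boundedly many ways for $Q$ to occur determines $|Q|$ of the other parameters.
\end{proof}

\subsection{Proof of Proposition~\ref{tiling}}
Choose a constant $\rho>0$ that is small in terms of $k,m,\theta,\delta$, and then a constant $\eta>0$ that is small in terms of $\rho$. Implied constants will not depend on $\rho$ or $\eta$. Let $R\subseteq E$ be $\rho$-typical. Put $s_T:=\lfloor\eta n\rfloor$ if $|T|=k$ and $s_T:=0$ otherwise. Then $s:=\sum_{T\supseteq\tau}s_T$ does not depend on $\tau$.

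\smallskip\noindent(I) \emph{An absorbing set.}
Montgomery \cite[Lemma~3.43]{Mo} proved that for large $t$ there is a bipartite graph of maximum degree at most $100$, with classes $J$ and $Y\cup Z$, where $|J|=3t$ and $|Y|=|Z|=2t$, such that $J$ can be matched onto $Y\cup Z'$ for every $t$-subset $Z'$ of $Z$.

For each $\tau$ use this with $t=|R_\tau|$. Identify half of $Z$ with $R_\tau$. Identify $Y$, together with $s$ further vertices of $Z$, with a set $Y_\tau\subseteq E_\tau-R$, and delete the rest of $Z$. Now $J$ can be matched onto what is left of $Y_\tau\cup R_\tau$ after any $s$ members of $R_\tau$ are removed.

Treat the vertices of the classes $J$ in turn. At each moment let $X$ consist of $R$, all $Y_\tau$, and all colors chosen so far, so that $|X|=O(\rho n)$. Suppose that the current vertex has neighbors $e_1,\dots,e_l$, of type $\tau$. Take a $k$-set $T\supset\tau$, and a set $B\subseteq E-X$ consisting of one color of each type in $T$ other than $\tau$. For $j=1,\dots,l$, greedily choose a clique $Q_j$ of type $T$ with colors in $E-X$. Pair each of its colors with the member of $B\cup\{e_j\}$ of the same type. In case (b) require also that the corresponding middle colors lie in $E-X$, which forbids only $O(\rho n)$ more colors, and regard them as chosen. Then use Lemma~\ref{switch}(i) to choose a switch for each of these pairs.

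Let $S$ consist of $B$ and the colors of all these cliques and switches. Then $S\cup\{e_j\}$ can be tiled for each $j$. Namely, use $Q_j$ itself, let its switches take the colors in $B\cup\{e_j\}$, and let the switches of every other $Q_i$ take the colors of $Q_i$. The number of cliques of each type does not depend on $j$.

Let $A$ be the final set $X$. It has the following property:
\begin{equation}\label{absorb}
\parbox{.85\linewidth}{\emph{If any $s$ colors are removed from each $R_\tau$, the rest of $A$ has a tiling with $a_T$ cliques of each type $T$, where $a_T$ does not depend on the colors removed.}}
\end{equation}
Here $a_T=O(\rho n)$, and $a_T=0$ if $|T|=k-1$ in case (b). Put $E':=E-A$ and $x'_T:=x_T-a_T-s_T\ge0$. Then $\sum_{T\supseteq\tau}x'_T=|E'_\tau|$, and $x'_T\ge\delta n/2$ for every type $T$ occurring in a switch.

\smallskip\noindent(II) \emph{A fractional tiling of $E'$.}
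Let $t=|T|$. There are $\big(\theta^{\binom t2}+O(\rho)\big)n^t$ cliques of type $T$ with all colors in $E'$. A given $e\in E'$ whose type lies in $T$ occurs in $\big(\theta^{\binom t2-1}+O(\rho)\big)n^{t-1}$ of them. Divide the weight $x'_T$ equally among these cliques. Since $|E'_\tau|=(\theta+O(\rho))n$, the total weight at $e\in E'$ is $1-\epsilon_e$, where $\epsilon_e=O(\rho)$ and $\sum_{e\in E'_\tau}\epsilon_e=0$.

Call distinct $e,e'\in E'_\tau$ \emph{linked} if their middle color, if there is one, is in $E'$. In that case let $\psi(e,e')$ be the first family of cliques minus the second, averaged over all switches for $e,e'$ with colors in $E'$. This signed weighting has weight $1$ at $e$, $-1$ at $e'$ and $0$ at other colors, and has total $0$ on each type. For arbitrary $e,e'\in E'_\tau$, at least $\theta n/2$ colors $e''$ are linked to both. Let $\Psi(e,e')$ be the average of $\psi(e,e'')-\psi(e',e'')$ over these $e''$. Add
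$$\sum_\tau\frac1{|E'_\tau|}\sum_{e,e'\in E'_\tau}\epsilon_e\Psi(e,e')$$
to our weighting. Now each color in $E'$ has weight exactly $1$, and type $T$ still has total weight $x'_T$.

Each $\psi(e,e')$ occurs in this sum with coefficient $O(\rho/n)$. By Lemma~\ref{switch}, the weight of a clique $Q$ changes by $O(\rho n^{1-|Q|})$, and it changes only if it was $\Omega(n^{1-|Q|})$. Hence all weights remain nonnegative. By \eqref{two pairs}, the weight at any two colors is $O(1/n)$.

\smallskip\noindent(III) \emph{Completion.}
Lemma~\ref{nibble}, with no random set, provides a color-disjoint family that uses all but $o(n)$ colors of $E'$ and has $x'_T+o(n)$ cliques of type $T$. Discard $o(n)$ of them so that at most $x'_T$ have type $T$. For each unused $e\in E'$, greedily add a clique of size $k$ having the color $e$ and otherwise unused colors from $R$. Then add cliques all of whose colors are unused members of $R$, until there are exactly $x'_T+s_T$ of each type $T$. All of this is possible since only $O(\eta n)$ colors of $R$ are needed. The number used from $R_\tau$ is $\sum_{T\supseteq\tau}(x'_T+s_T)-|E'_\tau|=s$. Now apply \eqref{absorb}.\qed

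\section{Involutions}\label{involutions}

A block through two points interchanged by an involution is fixed by it. Such blocks will come from \emph{mirrors}: $\langle t\rangle$-stacks of size $2r$, for involutions $t$. Each short color belongs to a conjugacy class $C$ of involutions, and each $V_i$ has $|C|$ short colors of class $C$. A mirror has $r(r-1)$ mixed colors, and $r$ short colors of one class. Any $r$ short colors of one class, taken from different $V_i$, are those of some mirror.

\begin{lemma}\label{mirrors}
Let $r\mid m$ and $m>2(k-1)(k-2)$, and let $Z$ be a set of $o(n)$ colors, none short. Suppose that a color-disjoint family of mirrors uses all but $o(n)$ short colors. By deleting and adding $o(n)$ mirrors one obtains a color-disjoint family that uses every short color and avoids $Z$.
\end{lemma}

\begin{proof}
For each class $C$, extend the $r$-sets of short colors of the given mirrors to a partition of all $m|C|$ short colors into $r$-sets. Suppose that some part has two colors from $V_i$. At most $r|C|$ colors lie in parts involving $V_i$, and at most $r|C|$ come from orbits involved in the given part. Since $m>2r$, one of the two colors can be exchanged with a color of neither sort. After $o(n)$ exchanges in all, each part involves $r$ different orbits. Realize each new part by a mirror.

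Every short color is now used exactly once. A \emph{fault} is a member $B$ of the family together with a mixed color of $B$ that lies in $Z$ or occurs in another member. There are $o(n)$ faults, so it suffices to decrease their number by changing two mirrors.

Let $\Gamma$ be the graph of mixed pairs whose colors lie in $Z$ or occur in the family. For each involution, the images of our mirrors that it fixes partition $V$. Hence $\Gamma$ has maximum degree at most $(2r-2)n+o(n)$. Let $x\in B$ lie in a pair whose color gives a fault, and let $t$ be the involution fixing $B$. For $y\in V$ let $B_y$ be the image fixed by $t$ that contains $y$. We seek $y$ such that
\begin{itemize}
\item $B_y$ misses the $H$-orbit of $x$,
\item the $H$-orbit of $y$ misses $B-\{x,x^t\}$,
\item $y$ has no $\Gamma$-neighbor in $B-\{x,x^t\}$, and
\item $x$ has no $\Gamma$-neighbor in $B_y-\{y,y^t\}$.
\end{itemize}
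The first two conditions exclude $rn$ and $(r-1)n$ points. Each of the others excludes at most $(2r-2)^2n+o(n)$. Since
$$2r-1+2(2r-2)^2\le k-1+2(k-2)^2\le2(k-1)(k-2)<m,$$
a suitable $y$ exists. We may assume that $B_y$ itself belongs to the family. Exchange $\{x,x^t\}$ and $\{y,y^t\}$ between $B$ and $B_y$. This gives two mirrors that together have the same short colors as before. Their new mixed colors do not occur in $\Gamma$. They are distinct, since those of the second mirror involve the orbit of $x$ and those of the first do not. So a fault has been removed and none created.
\end{proof}

\begin{lemma}\label{quotient}
If $\alpha>0$ then $H$ has a normal subgroup of bounded even index.
\end{lemma}

\begin{proof}
We use standard results from \cite{Is}. Fix $b>1/\alpha$. By the Frobenius--Schur formula, $1+\iota$ is at most the sum of the degrees of the real irreducible characters. Those of degree greater than $b$ contribute at most $n/b<\iota$. So some nontrivial real irreducible character $\chi$ has degree at most $b$. By Burnside's theorem on real characters, $K:=H/\ker\chi$ has even order. By Jordan's Theorem, $K$ has an abelian normal subgroup $A$ of bounded index. Since $A$ is diagonalizable, $|A:A^2|\le2^b$. At least one of $|K:A|$ and $|A:A^2|$ is even, so $K/A^2$ is a quotient of the required sort.
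\end{proof}

\section{Removing automorphisms}\label{rigid}

\begin{proposition}\label{rigidity}
There is a color-disjoint family $\mathcal R$ of $o(n)$ cliques of size $k$ with the following property. Let $D$ be an $H$-invariant $2$-$(v,k,1)$-design on a disjoint union $F\cup V$, where $v=O(n)$, $F$ is a subdesign, and the members of $\mathcal R$ are blocks. Then, for each $G\le H$, their images can be replaced by other blocks so as to obtain a design whose automorphism group is $G$.
\end{proposition}

\begin{proof}
Fix a prime $q\ge k$, and let $w$ be the least power of $q$ exceeding $(\log n)^2$. Consider the pairs $\{(1,1),(1,i)\}$ for $i>1$, and $\{(1,1),(a,2)\}$ for $a$ in a minimal generating set of $H$. There are $O(\log n)$ of them, they have distinct colors, and their images form a connected graph on $V$. Using \eqref{bijection}, enlarge each of them, one point at a time, to a set having $w$ points in each of $k$ orbits, so that all mixed pairs in all of these sets have distinct colors. Call the $H$-images of these sets \emph{frames}.

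In each of the chosen sets, split the $k$ parts into subsets of size $q$. A transversal design $TD(k,w/q)$ on these subsets partitions the mixed pairs into \emph{cells}: sets having $q$ points in each of $k$ orbits. Images of cells are also called cells. A \emph{filling} of a cell is a $TD(k,q)$ whose groups are its $k$ parts. Let $\mathcal R$ consist of the blocks of one filling of each cell in the chosen sets.

Given $D$ and $G$, choose a filling independently and uniformly for one cell from each $G$-orbit, and transport it by $G$. This is well-defined since $G$ is semiregular on cells, and it produces a $G$-invariant design $D'$.

Let $W$ be a frame and $\phi\colon W\to F\cup V$ an injection. For a cell $L$ of $W$, let $A_L$ be the event that $\phi$ sends all blocks of the filling of $L$ to blocks of $D'$. Call $L$ \emph{bad} if no element of $G$ agrees with $\phi$ on $L$.

\emph{If $L$ is bad then, however the other $G$-orbits of cells are filled, some filling of $L$ makes $A_L$ fail.} Suppose not. Each $k$-clique in $L$ is a block of some filling, and each mixed pair $xy$ in $L$ lies in several such cliques. So the block through $x^\phi$ and $y^\phi$ must vary with the filling of $L$. Hence $x^\phi y^\phi$ is a mixed pair of $L^g$ for some $g\in G$, and $\phi$ sends every $k$-clique through $xy$ to a clique in $L^g$. Any two $k$-cliques of $L$ are connected by changing one point at a time, so $g$ is the same for all of them. Thus $\sigma:=\phi g^{-1}$ permutes $L$ and preserves every filling.

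Let $B\ne B'$ be $k$-cliques of $L$. If a filling contains both, apply the transposition of a point of $B'-B$ with a point of the same part outside $B\cup B'$. The new filling contains $B$ but not $B'$. So some filling contains $B$ but not $B'$, and $B^\sigma\ne B'$. Then $\sigma$ fixes every $k$-clique, and hence $\sigma=1$, whereas $L$ is bad.

Distinct cells of $W$ lie in distinct $G$-orbits, and $A_L$ depends on the fillings of at most $M:=\binom{kq}2$ orbits besides that of $L$. A digraph with outdegrees at most $M$ is $(2M+1)$-colorable. So among any $b$ bad cells there are at least $b/(2M+1)$ such that none of their events depends on the filling of another of them. Condition on all remaining fillings to see that all $A_L$ hold with probability $e^{-\Omega(b)}$.

Let $s$ be the least number of points of $W$ at which $\phi$ differs from an element of $G$, and assume that $s\ge1$. Partition $W$ into the sets $\{x\mid x^\phi=x^g\}$, $g\in G$, and singletons. Each class omits at least $s/2$ points. So there are at least $kw(s/2)w$ triples $(x,z,y)$ with $x,y$ in different classes and with $xz$ and $zy$ mixed. One of these two pairs meets two classes, and a given pair arises in this way at most $4kw$ times. Thus at least $sw/8$ mixed pairs meet two classes, and the cells containing them are bad. Hence $b=\Omega(sw)$.

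There are at most $v^2$ frames, and at most $|G|(kwv)^s\le v^{3s}$ maps $\phi$ for a given frame and $s$. Since $\sum_{s\ge1}v^{2+3s}e^{-\Omega(sw)}=o(1)$, we can choose $D'$ so that each automorphism agrees on each frame with an element of $G$. By semiregularity, intersecting frames give the same element. By connectedness, the automorphism agrees with a single $g\in G$ on $V$. It also agrees with $g$ on $F$, since each point of $F$ is on a block whose other $k-1\ge2$ points are in $V$.
\end{proof}

\section{Designs with few regular orbits}\label{few}

Put
$$\kappa:=\begin{cases}1&\text{if $\alpha=0$,}\\
\binom k2(1-\alpha)&\text{if $\alpha>0$ and $k$ is odd,}\\
\binom k2(1-\alpha)+(k-1)\alpha&\text{if $\alpha>0$ and $k$ is even.}\end{cases}$$

\begin{proposition}\label{construction}
Fix $m>2(k-1)(k-2)$ and $\delta>0$. Let $H$ act on a $2$-$(f,k,1)$-design $F$, and assume that $v:=f+mn$ is admissible and
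\begin{equation}\label{room}
v-(k-1)f\ge(\kappa+\delta)n.
\end{equation}
Let $H$ fix exactly $f_1$ points of $F$, and assume one of the following.
\begin{itemize}
\item[(i)] $\alpha=0$ or $k$ is even; $f_1=f$ and $k-1\mid m$; and, if $n$ is even, $r\mid m$ and $f\ge\delta n$.
\item[(ii)] $\alpha>0$ and $k$ is odd; $r\mid m$; $f_1$ is odd and $(\alpha+\delta)n\le f_1\le2\alpha n$; and all other points of $F$ have as stabilizer a normal subgroup $N$ of fixed even index.
\end{itemize}
Then each $G\le H$ is the automorphism group of a $2$-$(v,k,1)$-design on $F\cup V$.
\end{proposition}

When $\alpha=0$, condition \eqref{room} says that $(k-2)f\le(m-1-\delta)n$. Except for $\delta$, this is the inequality found to be necessary in Section~\ref{prime}.

\begin{proof}
Note that $m\ge k+2$. We will construct an $H$-invariant design to which Proposition~\ref{rigidity} applies. Two further configurations are needed.

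A \emph{spike} consists of a pair of long color together with $k-2$ points from $k-2$ further $H$-orbits. Its pairs have distinct colors.

In case (ii), a \emph{fan} is a set of representatives of the $N$-orbits on $V$, partitioned into color-disjoint cliques of size $k-1$. Since $k-1\mid m|H:N|$, the $N$-orbits can be divided into sets of $k-1$ lying in different $V_i$ (run cyclically through $V_1,\dots,V_m$). For any such division, almost every choice of representatives gives a fan. If $\infty\in F$ has stabilizer $N$, adjoin it to the cliques of a fan and take all images under $H$. The resulting blocks contain each pair between $\infty^H$ and $V$ exactly once.

\smallskip\noindent(I) \emph{Blocks with stabilizers of odd order.}
The number of blocks outside $F$ has to be $b:=mn(v+f-1)/k(k-1)$. Of these, $\iota mn/2r$ will come from mirrors. Put $\Delta:=b/n-\iota m/2r$, and let $d'$ be the odd part of $d=(n,k)$.

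\emph{Then $d'\Delta$ is an integer.} For, $k/d$ divides $m(v+f-1)$ since $b$ is an integer. If $n$ is odd this suffices, as $k-1\mid m$. If $n$ is even then $\iota$ and $v+f-1$ are odd, and
$$\Delta=\frac{m(v+f-1-k'\iota)}{k(k-1)},$$
where $k'$ is the odd one of $k$ and $k-1$. The second factor of the numerator is even. For even $k$ use $\binom k2\mid m$. For odd $k$ the numerator is divisible by both $2r=k-1$ and $k/d$.

Write $\Delta\equiv\sum_qj_q/q$ (mod $1$), where $q$ runs through the maximal prime powers dividing $d'$ and $0\le j_q<q$. For each $q$ take a subgroup $K$ of order $q$ and $j_q$ $K$-stacks of size $k$. These involve at most $k(k-2)<m$ orbits in all, so we can give them pairwise disjoint types. Choosing their $K$-orbits one at a time, we can avoid the colors of $\mathcal R$. Let $Z$ be the set of the $o(n)$ colors of these stacks and of $\mathcal R$. None of them is short.

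\smallskip\noindent(II) \emph{Most long colors, when $\alpha=0$.}
Give each ordered $k$-tuple inside each $V_i$ the weight $n^{1-k}/k(k-1)$. Each long color then has weight $1$, counting multiplicities. The tuples having a repeated point, a repeated color or a short color have total weight $o(n)$; delete them. By \eqref{two pairs} and Lemma~\ref{nibble}, a color-disjoint family of the remaining $k$-sets uses all but $o(n)$ long colors. Let $E_0$ be the set of all mixed colors, and put $\theta:=1$.

\smallskip\noindent(III) \emph{Most long and short colors, when $\alpha>0$.}
The group $H\wr S_m$ acts on $V$ by multiplying on the left and permuting the $V_i$. It commutes with $H$ and is transitive on mixed colors. Call a class $C$ of involutions \emph{small} if $|C|\le n^{1/3}$, and \emph{large} otherwise. For each small class, partition its short colors into \emph{bundles} of $r$ colors from different orbits. Apply a uniformly random element of $H\wr S_m$ to this partition, independently for different classes.

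Form a hypergraph whose vertices are the mixed colors, the long colors, the short colors of large classes, the bundles, and the nontrivial $H$-orbits on $F$. Its edges are as follows, each containing the colors of the indicated configuration.
\begin{itemize}
\item For each long color, the spikes having that color share the weight $1$ equally.
\item For each nontrivial orbit on $F$, the fans, each taken together with that orbit, share the weight $1$ equally.
\item For each bundle, the mirrors having those short colors share the weight $1$ equally. In these edges the bundle replaces its members.
\item For each large class $C$, its mirrors share the weight $m|C|/r$ equally.
\end{itemize}
These are the kinds of edges, except that the last two are subdivided by type. Every vertex other than a mixed color has weight $1$.

\emph{All pair weights are $o(1)$.} For spikes and fans this follows from \eqref{bijection} and \eqref{two pairs}. Consider a random mirror $\bigcup_l\{x_l,x_l^t\}$ belonging to a given bundle or large class, and condition on $t$ and the type. The $x_l$ are independent. For a bundle, each is uniform in a $C_H(t)$-orbit, which has at least $n^{2/3}$ points. For a large class, each is uniform in its $H$-orbit, and has a given short color with probability at most $n^{-1/3}$. So a pair of vertices that includes a bundle or a short color has weight $O(n^{-1/3})$. Two mixed colors of different types receive weight $O(n\cdot n^{-4/3})$ from mirrors. Two mixed colors of the same type occur in a mirror only as $[xy]$ and $[xy^t]$. They then determine $[yy^t]$, so the first estimate applies.

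By symmetry all mixed colors have the same expected weight $\xi_n$. Counting mixed colors in the edges gives
\begin{align*}
(m-1)n\xi_n&=\Big(\binom k2-1\Big)(n-1-\iota)+(2r-2)\iota+(k-2)(f-f_1)\\
&\le(\kappa-1)n+(k-2)f+o(n)\le(m-1-\delta)n+o(n),
\end{align*}
using \eqref{room}. We may assume that $\xi_n\to\xi<1$.

One small class contributes $O(n^{1/3}\cdot n^{-2/3})$ to the weight of a mixed color, so that weight has variance $o(1)$. Similarly, the number of bundles of a given type has variance $O(n^{4/3})$, and its mean does not depend on the type. We can therefore fix the bundles so that Lemma~\ref{nibble} applies, with $E$ the set of mixed colors, and so that all types have the same number of bundles up to $o(n)$.

Put $\theta:=1-\xi$. We obtain a $\theta$-typical set $E_0$ and a color-disjoint family of spikes, fans and mirrors avoiding it. This family accounts for all but $o(n)$ of the colors outside $E_0$ and of the nontrivial orbits on $F$. Each $r$-subset of $[m]$ is the type of the same number of mirrors, up to $o(n)$.

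\smallskip\noindent(IV) \emph{All long and short colors.}
If $n$ is even, apply Lemma~\ref{mirrors}, starting with no mirrors when $\alpha=0$. Discard the $o(n)$ other configurations from (II) or (III) that share a color with $Z$ or with a mirror. For each long color that is now unused and not in $Z$, greedily choose a spike whose mixed colors are unused members of $E_0-Z$. In the same way choose a fan for each nontrivial orbit on $F$ that lacks one.

Together with the configurations in (I) and $\mathcal R$, we now have a color-disjoint family using every long and short color. The set $E$ of unused colors differs from $E_0$ in $o(n)$ members, so it is $\theta$-typical. Take as blocks the images of all of these configurations, with points of $F$ adjoined to fans as above. When $k$ is odd each mirror still lacks a point.

\smallskip\noindent(V) \emph{The fixed points.}
If $k$ is odd and $n$ is even, we will distribute the mirrors among the $f_1$ fixed points. Those assigned to one point must have disjoint types, and their number must be congruent to $\mu:=m/r$ (mod $2$). Note that $\mu>2r$.

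There are $\iota\mu$ mirrors, and each $i\in[m]$ is in the type of $\iota$ of them. Since all types are equally frequent up to $o(n)$, we can form $\iota-o(n)$ disjoint \emph{full} sets of mirrors, the types in each partitioning $[m]$, with all partitions occurring equally often. (If $\alpha=0$, form none.) There remain $h\mu$ mirrors, where $h=o(n)$, and each $i$ occurs in $h$ of their types.

Let $\mu$ be even. Each remaining type is disjoint from at least $h(\mu-r)\ge h\mu/2$ of the others. By Dirac's theorem on Hamilton cycles, the remaining mirrors can be grouped into pairs with disjoint types. Give the full sets and these pairs to different fixed points. At least $\delta n-o(n)$ fixed points receive nothing.

Let $\mu$ be odd, so that we are in case (ii). Use the remaining mirrors as singletons. We then have $\iota+o(n)$ sets, each of odd size. Their number is odd, since $\iota\mu$ is. Splitting two singletons from a full set increases this number by $2$. Since $f_1$ is odd and $(\alpha+\delta)n\le f_1\le2\alpha n$, we reach exactly $f_1$ sets by splitting $(f_1-\iota)/2+o(n)$ of the full sets once each. Give one set to each fixed point.

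Adjoin each fixed point to all images of its mirrors. If $k$ is even or $n$ is odd, the fixed points receive no mirrors.

In all cases, for each fixed point partition the elements of $[m]$ not in the types of its mirrors into $(k-1)$-sets. Let $x_T$ be the total number of times that $T$ occurs. Choose these partitions, and any full sets and singletons to be split, uniformly at random. By symmetry and the law of large numbers we may assume that the $x_T$ are equal up to $o(n)$. If $n$ is even then $x_T=\Omega(n)$.

For each occurrence of $T$ we still need a clique of type $T$, to whose images the fixed point will be adjoined. Each pair between $F$ and $V$ will then be in exactly one block. We call these blocks, and those already chosen, \emph{planned}.

\smallskip\noindent(VI) \emph{The remaining blocks.}
Put $y_\tau:=|E_\tau|-\sum_{T\supseteq\tau,\,|T|=k-1}x_T$. If $x\in V_i$ lies on $l_i$ planned blocks contained in $V$, then counting the pairs through $x$ gives
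\begin{equation}\label{degree}
\sum_{\tau\ni i}y_\tau=v-1-(k-1)f-(k-1)l_i\equiv0\pmod{k-1}.
\end{equation}
The average of $(k-1)l_i$ is $\kappa n+o(n)$. Indeed, if $\alpha=0$ then the sets in (II) contribute $n+o(n)$. If $\alpha>0$ then spikes contribute $\binom k2(n-\iota)+o(n)$, and for even $k$ mirrors contribute $(k-1)\iota$. Everything else contributes $o(n)$. The $y_\tau$ are equal up to $o(n)$, so \eqref{room} implies that $y_\tau=\Omega(n)$.

If $b'$ blocks outside $F$ are planned, then $n\sum_\tau y_\tau=\binom k2(b-b')$. All their orbits are regular, except for those of the mirrors and of the stacks in (I). Hence $(b-b')/n\equiv\Delta-\sum_qj_q/q\equiv0$ (mod $1$), and
\begin{equation}\label{total}
\sum_\tau y_\tau\equiv0\pmod{\tbinom k2}.
\end{equation}

For $m\ge k+2$, a theorem of Graver and Jurkat \cite{GJ} and Wilson \cite{Wi1} states that the integer vectors $(y_\tau)$ satisfying the congruences \eqref{degree} and \eqref{total} form the image of the map $(x_T)_{|T|=k}\mapsto(\sum_{T\supset\tau}x_T)_\tau$ on integer vectors. Fix a linear right inverse on this image. Our vector $(y_\tau)$ is the image of a constant vector with entries $\Omega(n)$, plus a vector with entries $o(n)$. Applying the right inverse to the latter, we obtain positive integers $x_T=\Omega(n)$, for $|T|=k$, with $\sum_{T\supset\tau,\,|T|=k}x_T=y_\tau$.

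Now tile $E$ by Proposition~\ref{tiling}, using (a) if $n$ is even and (b) if $n$ is odd. The cliques of size $k-1$ are those required in (V), and the images of those of size $k$ are the remaining blocks. Together with the blocks of $F$ we have an $H$-invariant $2$-$(v,k,1)$-design. Apply Proposition~\ref{rigidity}.
\end{proof}

\section{Theorems \ref{odd}, \ref{even} and \ref{all k}}\label{proofs}

Recall that $d=(n,k)$. The condition on $d$ in Theorem~\ref{all k} says that $(d,2k/d)=1$. If it holds, put $c_0:=c(k)$, except that $c_0:=8$ if $k=3$ and $n$ is even. If it fails, let $p$ be the least prime dividing $(d,2k/d)$ and put $c_0:=(k/p)(k-1)^2$. In that case $k\ge4$ and $k/p\ge2$, and $c_0<k(k-1)(k-2)$.

\begin{proposition}\label{bounded}
Let $v=O(n)$ be admissible. Assume that $v-c_0n\to\infty$ if $n$ is odd, and that $v\ge(c_0+\varepsilon)n$ for a fixed $\varepsilon>0$ if $n$ is even. Then each subgroup of $H$ is the automorphism group of a $2$-$(v,k,1)$-design.
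\end{proposition}

\begin{proof}
We will choose $F$ so that Proposition~\ref{construction} applies. The integer $m=(v-f)/n$ will be bounded, and so can be assumed constant. Let $\delta>0$ be a sufficiently small constant. If $n$ is even put $L:=\delta n$. If $n$ is odd choose $L\to\infty$ with $L=o(n)$ and $L<v-c_0n$. In either event $v>c_0n+L$. In the first two cases below, $F$ is any design on $f$ points, with $H$ acting trivially; it exists by Wilson's Theorem.

\smallskip\noindent\emph{Case} 1: $\alpha=0$ \emph{and} $(d,2k/d)=1$.
Here $n$ is prime to $k/d$. Choose $u$ prime to $k$ with $u\equiv(k-1)n$ (mod $k/d$). Put
$$i:=\lceil(v-L)/(k-1)n\rceil,\qquad I:=I(v-iu,u),\qquad j:=\min I.$$
Then $i\in I$ and $(k-1)i>c(k)$, so $i>(k-1)j$ by \eqref{ck}. Also $i\ge2k-2$ by Lemma~\ref{c lemma}(ii). Let $m:=(k-1)(i-j)$, so that $m>(k-2)i\ge2(k-1)(k-2)$.

The number $f=v-mn$ is congruent to $v$ mod $d(k-1)$, and to the idempotent $v-iu+ju$ mod $k/d$. So it is admissible. Moreover $L<f\le L+j(k-1)n$, and hence
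$$v-(k-1)f=mn-(k-2)f\ge(k-1)\big(i-(k-1)j\big)n-(k-2)L\ge(1+\delta)n.$$

\smallskip\noindent\emph{Case} 2: $(d,2k/d)>1$, \emph{and either $\alpha=0$ or $k$ is even.}
Put $h:=k/p$, and choose $f\equiv v$ (mod $h(k-1)n$) with $L<f\le L+h(k-1)n$. It is admissible since $p\mid n$. Now $m$ is a multiple of $h(k-1)$ exceeding $h(k-1)(k-2)$, so $m\ge h(k-1)^2$ and
$$v-(k-1)f=mn-(k-2)f\ge h(k-1)n-(k-2)L.$$
If $n$ and $k$ are both even then $h=r$. Hence $r\mid m$ whenever $n$ is even, and in all cases $\kappa<h(k-1)$. This gives \eqref{room} for small $\delta$.

\smallskip\noindent\emph{Case} 3: $\alpha>0$ \emph{and $k$ is odd.}
This is the only case left. Put $h:=g(k)$ if $(d,2k/d)=1$, and $h:=k/p$ otherwise. Then
\begin{equation}\label{slack}
c_0\ge(h/2+1)(k-1)^2\ge2(k-1)^2.
\end{equation}
This is clear if $h=k/p$, or if $k=3$ (where $h=2$ and $c_0=8$). Otherwise it follows from Lemma~\ref{c lemma}(ii), since $h\ge3$ and $k\ge5$.

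Since $n$ is even, $d(k-1)$ divides $rn$. As in the preceding cases, any $h$ consecutive terms of the class of $v$ mod $rn$ include an admissible one. Choose such a term $f$ with
$$0<f-(k-1)(\alpha+3\delta)n\le hrn.$$
Then $r\mid m$. By \eqref{slack},
$$v-(k-1)f\ge\big((k-1)^2(1-\alpha-3\delta)+\varepsilon\big)n\ge(\kappa+\delta)n,$$
and therefore $m>(k-2)v/(k-1)n>2(k-1)(k-2)$.

It remains to construct $F$. Take $N$ from Lemma~\ref{quotient}; we may assume that its index is constant. Let $H'$ be the direct product of $H/N$ and a cyclic group, of order $n'$ such that $\delta n/2\le k(k-1)n'\le\delta n$. It has boundedly many involutions. Choose $f_1\equiv f$ (mod $k(k-1)n'$) with $(\alpha+\delta)n<f_1\le(\alpha+2\delta)n$. Then $f_1$ is admissible, and hence odd, and
$$f-(k-1)f_1\ge(k-1)\delta n\ge k(k-1)^2n'.$$
So case (i) of Proposition~\ref{construction} applies with $H',f,f_1$ in place of $H,v,f$. It produces a design $F$ on $f$ points on which $H/N$ fixes $f_1$ points and is semiregular on the rest. Now case (ii) of the same proposition applies to $H$.
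\end{proof}

\begin{proof}[Proof of Theorems~\ref{odd} and \ref{even}, and the second part of Theorem~\ref{all k}]
Suppose that one of these assertions fails, and let $c$ be its coefficient of $|G|$. Then there is a sequence of counterexamples $(G,v)$ with $v-c|G|\to\infty$. We may assume that $v/|G|$ is bounded or tends to infinity. In the first case put $H:=G$. In the second put $H:=G\times\Z_\ell$, using Bertrand's Postulate to find a prime $\ell$ with $(c+1)|H|\le v\le2(c+1)|H|$.

In both cases $n=|H|\to\infty$, $v=O(n)$ and $v-cn\to\infty$. Eventually $n\equiv|G|$ (mod $2$) and $(n,k)=(|G|,k)$. By Lemma~\ref{c lemma}(i) and the definition of $c_0$, we have $c\ge c_0$, with strict inequality if $n$ is even. This contradicts Proposition~\ref{bounded}.
\end{proof}

\section{Conjectures}\label{conjectures}

We have not shown that the coefficient $c(k)+\varepsilon$ always suffices. When $k=3$ and $|G|$ is even, our bound is $8+\varepsilon$ whereas $c(3)=6$. When $(d,2k/d)>1$, the number $(k/p)(k-1)^2$ in Section~\ref{proofs} can exceed $c(k)$ if $k$ is not a prime power; for example, it is $75$ for $k=6$, whereas $c(6)=45$. It seems likely that other point stabilizers will be needed in these cases.

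\begin{conjecture}
For all $k\ge3$ and $\varepsilon>0$ there is a constant $C$ such that every finite group $G$ is the automorphism group of a $2$-$(v,k,1)$-design for every admissible $v\ge(c(k)+\varepsilon)|G|+C$.
\end{conjecture}

Our theorems prove this when $k\ge4$ is a prime power or is odd and squarefree. We also do not know whether $\varepsilon$ can be omitted from Theorem~\ref{even}.

\end{document}
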